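\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{chunk}[equation]{}

\newcommand{\edim}{\operatorname{edim}}
\newcommand{\fdim}{\operatorname{flat\,dim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tp}{{\mathsf T}}

\begin{document}

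\title[Failure of a freeness criterion]{Failure of the freeness criterion for derived actions in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that the freeness criterion of Brochard, Iyengar, and Khare does not extend to complexes with derived actions, even in characteristic zero, and even over base rings whose relations have arbitrarily high order. For all $t\ge 2$ and $\delta\ge 0$ there is a local map $A=\QQ[x_1,\dots,x_n]/(x)^t\to B$, with $n=O((\delta+1)t)$, and a finite free $A$-complex of length at most $\edim A-\edim B-\delta$, with a derived action of $B$, whose zeroth homology is nonzero and not faithful. The same holds over the $p$-adic integers for almost all $p$.
\end{abstract}

\maketitle

\section{Introduction}

In the patching method of Wiles and Taylor \cite{TW,Wi}, as recast by Diamond \cite{Di}, a module of automorphic forms is shown to be free over a deformation ring by passing to a limit in which the base ring becomes regular. De Smit conjectured a freeness criterion that requires no limit, and Brochard \cite{Br1} proved it. Brochard, Iyengar, and Khare generalized it as follows.

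\begin{theorem}[{\cite[Theorem 3.1]{BIK1}}]
\label{th:BIK}
Let $A\to B$ be a local map of noetherian local rings and $M\ne 0$ a finitely generated $B$-module. If $\fdim_AM\le \edim A-\edim B$, then equality holds and $M$ is free over $B$.
\end{theorem}

They also show that the map is then an exceptional complete intersection, and they anticipate a version for complexes, suited to the work of Calegari and Geraghty \cite{CG}. In that setting the deformation ring acts on a complex only in the derived category; see Khare and Thorne \cite{KT}. Accordingly, a \emph{derived $B$-complex} of length at most $d$ is a complex $F=(0\to F_d\to\dots\to F_0\to 0)$ of finite free $A$-modules, together with a map of $A$-algebras $B\to\End_{\mathsf D(A)}(F)$. The following strengthening of Theorem~\ref{th:BIK} was proposed by Khare; see \cite{BIK2} and the survey \cite{Iy}.

\begin{question}
\label{qu:Khare}
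If $F$ is a derived $B$-complex of length at most $\edim A-\edim B$ and $\hh_0(F)\neq 0$, is the $B$-module $\hh_0(F)$ free?
\end{question}

Several cases are settled affirmatively in \cite{BIK2}, and Brochard \cite{Br2} has a related criterion when $B/\fm_AB$ is complete intersection. We prove:

\begin{theorem}[see Theorem \ref{th:main}]
\label{th:intro}
There is a constant $C_0$ with the following property. Let $k$ be a field of characteristic zero, and let $t\ge 2$ and $\delta\ge 0$ be integers. For some $n\le C_0(\delta+1)t$ there exist a finite local algebra $B$ over
\[
A=k[x_1,\dots,x_n]/(x_1,\dots,x_n)^t
\]
and a derived $B$-complex $F$ of length at most $\edim A-\edim B-\delta$, such that the $B$-module $\hh_0(F)$ is nonzero and not faithful. In particular, it is not free.
\end{theorem}

So Question~\ref{qu:Khare} has a negative answer in characteristic zero, and the obvious ways to weaken it fail as well. The numerical part of Theorem~\ref{th:BIK} is lost: the length of $F$ can fall short of $\edim A-\edim B$ by a fixed proportion of $\edim A$. It does not help to assume that the relations of $A$ have high order, unless that order grows at least linearly with $\edim A$. Nor does it help to assume that $A$ is flat over $\mathbb Z_p$, or Gorenstein; see \ref{th:main} and \ref{ch:Gorenstein}.

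The construction exploits the fact that the equations defining a derived action involve only neighbouring homological degrees. One can therefore use one complex in low degrees and another in high degrees, provided they are interchangeable in a short range in between. Section~\ref{se:splicing} gives a criterion for this. In Section~\ref{se:main} it is applied to a pure resolution of Eisenbud and Schreyer \cite{ES}, to pass from a complex in nonnegative degrees to one in negative degrees. The input is a sequence of forms whose middle Koszul homology lies in a narrow range of degrees; this is the subject of Section~\ref{se:Koszul}.

The examples are very large. We do not know whether there are any of length one in characteristic zero, or any with $A$ complete intersection, as it is in arithmetic applications.

\section{Koszul homology}
\label{se:Koszul}

Only \ref{ch:Koszul} and Proposition~\ref{pr:narrow} are used later. The forms we use are high powers of general linear forms. Their Hilbert series need not be the one predicted by Fr\"oberg, see \cite{BL}, but an estimate suffices. We write $a_+=\max\{a,0\}$.

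\begin{chunk}
\label{ch:Koszul}
Let $P=\QQ[y_1,\dots,y_m]$, with the standard grading, and let $f=f_1,\dots,f_n$ be forms of degree $N$ with $P/(f)$ artinian. Let $K$ be the Koszul complex on $f$, and set
\[
c=n-m\quad\text{and}\quad D=nN-m\,.
\]
By a \emph{$P$-complex} we mean a bounded complex $Z$ of finite graded free $P$-modules. The graded vector spaces
\[
V_q(Z)=\hh_q(K\otimes_PZ)
\]
have finite rank, and $\hh_q(K)=0$ unless $0\le q\le c$. Self-duality of $K$ and local duality yield, for $Z^*=\Hom_P(Z,P)$, isomorphisms
\begin{equation}
\label{eq:duality}
V_q(Z^*)_a\cong \Hom_\QQ(V_{c-q}(Z)_{D-a},\QQ)\,.
\end{equation}
\end{chunk}

\begin{proposition}
\label{pr:narrow}
There exist $\omega\in(0,1)$ and integers $\lambda\ge 2$ and $G\ge 1$ with the following property. For each $\ve>0$ and each sufficiently large even integer $c$, there are $N$ and $f$ as in \ref{ch:Koszul}, with $n=\lambda c$, such that $\hh_q(K)_a\ne 0$ implies:
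\begin{enumerate}[\quad\rm(1)]
\item $a>\omega nN$, if $q\ge 1$;
\item $-\ve n-G(c/2-q)_+\le (a-D/2)/N\le \ve n+G(q-c/2)_+$.
\end{enumerate}
\end{proposition}

It is essential that $\omega$ and $G$ are independent of $\ve$. The proof is at the end of the section.

\begin{chunk}
\label{ch:powers}
Let $W=(w_{il})$ be an $n\times c$ matrix over a field $k$. Set
\[
R=k[z_1,\dots,z_n]/(z_1^N,\dots,z_n^N)\quad\text{and}\quad L_l=\sum_iw_{il}z_i\quad\text{for $1\le l\le c$.}
\]
When $k=\QQ$ and $W$ has rank $c$, we can take $P=\QQ[z]/(L)$ and $f_i=z_i^N$ in \ref{ch:Koszul}. Then $\hh(K)$ is isomorphic, as a bigraded space, to the Koszul homology $\hh(L;R)$, for both compute $\operatorname{Tor}^{\QQ[z]}(R,P)$.
\end{chunk}

\begin{chunk}
\label{ch:curvature}
Let $k=\CC$ and let $W$ be real. Fix a smooth function $\psi\colon\RR^n\to\RR$, with partial derivatives $\psi_i$ and $\psi_{ij}$. On the product of spheres
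\[
\mathbb S=\{(\bs,\boldsymbol\xi)\in\RR^n\times\CC^n\mid s_i^2+|\xi_i|^2=1\text{ for all }i\}
\]
consider the functions $p_k=\frac1n\sum_is_i^k$ and the hermitian matrices
\[
\Omega_{ij}=e^{-\psi_i(\bs)-\psi_j(\bs)}\bigl(\delta_{ij}s_i+\psi_{ij}(\bs)\bar\xi_i\xi_j\bigr)
\quad\text{and}\quad \Theta=W^\tp\Omega W\,.
\]
\end{chunk}

The next result is modelled on the vanishing theorems of Andreotti and Grauert \cite{AG} and Demailly \cite{De}. For $\psi=0$, the inner product in its proof is the one attached to the $\mathfrak{sl}_2$-action behind the Lefschetz property of $R$; see \cite{St}.

\begin{lemma}
\label{le:vanishing}
Fix $W$, $\psi$, an integer $q$, and $\mu\in\RR$. Suppose $\Theta$ has more than $c-q$ positive eigenvalues at each point of $\mathbb S$ where $p_1\ge\mu$. Then for $N\gg0$ one has
\[
\hh_q(L;R)_a=0\quad\text{whenever}\quad n(N-1)-2(a-q)\ge \mu nN\,.
\]
\end{lemma}

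\begin{proof}
To a nonzero monomial $z^\alpha$ of $R$ attach the point $\bs$ with $s_i=(N-1-2\alpha_i)/N$. Give $R$ the inner product in which the monomials are orthogonal and
\[
\|z^\alpha\|^2=e^{N\psi(\bs)}\prod_i\frac{(2/N)^{2\alpha_i}\,\alpha_i!}{(N-1-\alpha_i)!}\,.
\]
Set $v_{\bs}=z^\alpha/\|z^\alpha\|$, and let $\tau_i$ be $2/N$ times the $i$th unit vector of $\RR^n$. Then
\[
z_iv_{\bs}=\sqrt{1-(s_i-1/N)^2}\;e^{N(\psi(\bs-\tau_i)-\psi(\bs))/2}\;v_{\bs-\tau_i}\,.
\]
Let $\xi_i$ be the operator given by this formula without the exponential factor, and view functions of $\bs$ as diagonal operators. The operators $s_i,\xi_i,\xi_i^*$ have norm at most one. Their commutators, and also $s_i^2+\xi_i^*\xi_i-1$, have norm $O(1/N)$. They thus define a unital $*$-homomorphism from $C(\mathbb S)$ to the $C^*$-algebra of bounded sequences of operators, indexed by $N$, modulo null sequences. A sequence representing the image of a function is said to have that function as a \emph{symbol}; likewise for matrices. A self-adjoint sequence with a positive definite symbol is bounded below by a positive constant for $N\gg0$.

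One has $z_i=\xi_ie^{-\psi_i}+O(1/N)$. We claim $\frac N4[z_i^*,z_j]$ has symbol $\Omega_{ij}$. For $i\ne j$, the vectors $z_i^*z_jv_{\bs}$ and $z_jz_i^*v_{\bs}$ differ only in their exponential factors, whose ratio is
\[
e^{N(\psi(\bs-\tau_j)+\psi(\bs+\tau_i)-\psi(\bs)-\psi(\bs+\tau_i-\tau_j))}=1+4\psi_{ij}/N+O(N^{-2})\,.
\]
For $i=j$ the commutator is diagonal, with entries $b(\bs-\tau_i/2)-b(\bs+\tau_i/2)+O(N^{-2})$, where $b=(1-s_i^2)e^{-2\psi_i}$. In both cases the claim follows. Hence the matrix of operators $\widehat\Theta=(\frac N4[L_l^*,L_{l'}])$ has symbol $\Theta$.

The Koszul differential on $R\otimes\bigwedge\CC^c$ is $\partial=\sum_lL_l\iota_l$, where the $\iota_l$ are the contractions. For a $c\times c$ matrix $T$ set $\Lambda(T)=\sum T_{ll'}\iota_l^*\iota_{l'}$; for scalar $T$ this is the derivation of $\bigwedge\CC^c$ extending $T$. The Laplacian is
\[
\Delta=\partial\partial^*+\partial^*\partial=\sum_lL_lL_l^*+\tfrac4N\Lambda(\widehat\Theta)\,.
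\]
For each orthogonal projection $\pi$ of $\CC^c$ one has
\begin{equation}
\label{eq:Bochner}
\Delta\ge \tfrac4N\Lambda(\widehat\Theta-\pi\widehat\Theta\pi)\,.
\end{equation}
Indeed, after a unitary change of basis $\pi$ is a coordinate projection. The difference of the two sides is then the Laplacian of the corresponding partial sum of $\partial$, plus the operators $L_lL_l^*$ for the remaining $l$.

At a point with $p_1\ge\mu$, let $\pi$ be the projection onto the sum of the eigenspaces of $\Theta$ with nonpositive eigenvalues. Its rank is less than $q$, so $\Lambda(\Theta-\pi\Theta\pi)$ is positive definite on $\bigwedge^q\CC^c$ at that point, and hence near it. By compactness and the Stone--Weierstrass theorem, there are finitely many projections $\pi_j$, polynomials $\chi_j$ in $\bs,\boldsymbol\xi,\bar{\boldsymbol\xi}$, and a constant $C'$, such that
\[
\sum_j|\chi_j|^2\Lambda(\Theta-\pi_j\Theta\pi_j)+C'(\mu-p_1)_+
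\]
is positive definite on $\bigwedge^q\CC^c$ at every point of $\mathbb S$. View each $\chi_j$ as an operator, by fixing an order of the variables. Its commutators with $\partial$ and $\partial^*$ have norm $O(1/N)$.

Suppose $\hh_q(L;R)_a\ne0$ with $a$ as in the statement. There is then a unit vector $v$ in $R_{a-q}\otimes\bigwedge^q\CC^c$ with $\partial v=0=\partial^*v$, and $(\mu-p_1)_+v=0$. Thus \eqref{eq:Bochner} gives, for some $\ve_0>0$ independent of $a$ and of $N\gg0$,
\[
\frac{4\ve_0}N\le\sum_j\langle\Delta\chi_jv,\chi_jv\rangle=\sum_j\bigl(\|[\partial,\chi_j]v\|^2+\|[\partial^*,\chi_j]v\|^2\bigr)=O(N^{-2})\,.
\]
This is impossible for $N\gg0$.
\end{proof}

\begin{chunk}
\label{ch:weights}
We take $\psi=n\Psi(p_1,\dots,p_r)$, with $\Psi\colon\RR^r\to\RR$ smooth. Given $\bs\in[-1,1]^n$, define functions of one variable $s$ by
\[
g(s)=\sum_{k=1}^r\frac{\partial\Psi}{\partial p_k}(p_1,\dots,p_r)\,s^k
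\quad\text{and}\quad h(s)=e^{-2g'(s)}\bigl(s+(1-s^2)g''(s)\bigr)\,.
\]
Then $\psi_i=g'(s_i)$, and $(\psi_{ij})-\diag(g''(s_i))$ has rank at most $r$. Hence
\begin{equation}
\label{eq:rank}
\operatorname{rank}\bigl(\Theta-W^\tp\diag(h(s_i))W\bigr)\le r\,.
\end{equation}
We shall choose $\Psi$ so that the mean of the numbers $h(s_i)$ controls their asymmetry. Given $C\ge1$, call a probability measure $\nu$, with moments $\mu_k$, \emph{$C$-admissible} if it is supported in $[-C,C]$ and
\[
\mu_2\ge 1/C\quad\text{and}\quad|\mu_k|\le C^k\mu_1\quad\text{for all odd $k$.}
\]
These measures form a weakly compact set. The \emph{distribution} of a vector in $\RR^n$ is the average of the point masses at its coordinates.
\end{chunk}

\begin{lemma}
\label{le:weights}
There is a constant $C$ with the following property. For each $\ve>0$ there exist $r$ and $\Psi$ such that, for all $n$ and all $\bs\in[-1,1]^n$ with $p_1\ge\ve$, the distribution of $(h(s_i))_i$ is $C$-admissible and has mean $\mu_1\ge p_1/C$.
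\end{lemma}

\begin{proof}
Implied constants in this proof are absolute. Set $b_k=2^{-k}(k+1)^{-2}$. For a power series $F=\sum F_ks^k$ set $\|F\|=\sup|F_k|/b_k$. This is the classical majorant norm; it satisfies $\|FF'\|\le7\|F\|\|F'\|$ for any two series, and $|F|\le2\|F\|$ on $[-1,1]$. Write $\langle F\rangle=\frac1n\sum_iF(s_i)$, and $F^{\mathrm{ev}}$ for the even part of $F$. Then
\begin{equation}
\label{eq:average}
|\langle F\rangle|\le \|F\|\,S+2\|F^{\mathrm{ev}}\|\quad\text{where}\quad S=\sum_{k\text{ odd}}b_k|p_k|\,.
\end{equation}
Choose $\tau>0$ and $r\ge2$ with $\tau+2^{-r}\le\ve$. Choose a smooth function $\vartheta$ with $0\le\vartheta'\le1$, with $\vartheta'=1$ on $(-\infty,1/8]$, and $\vartheta'=0$ on $[1/4,\infty)$. For a small absolute constant $\eta\in(0,1)$, to be fixed below, set
\[
\Psi=\eta\,\vartheta(p_2)-\eta\sum_{k\le r,\ k\text{ odd}}\frac{b_k}{k(k+1)}\sqrt{p_k^2+\tau^2}\,.
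\]
With $\sigma=\vartheta'(p_2)$ and $\sigma_k=p_k/\sqrt{p_k^2+\tau^2}$ one has
\[
g=\eta\sigma s^2-\eta\sum_{k\le r,\ k\text{ odd}}\frac{b_k\sigma_k}{k(k+1)}s^k\,,
\]
so $\|g'\|$ and $\|g''\|$ are $O(\eta)$. Write $h=s+\mathcal Lg+Q$, where
\[
\mathcal Lg=(1-s^2)g''-2sg'\quad\text{and}\quad Q=(e^{-2g'}-1+2g')s+(e^{-2g'}-1)(1-s^2)g''\,.
\]
Then $\|h-s\|=O(\eta)$ and $\|Q\|=O(\eta^2)$. Both $h$ and $Q$ become odd when $\sigma$ is replaced by $0$, so $\|h^{\mathrm{ev}}\|=O(\eta\sigma)$ and $\|Q^{\mathrm{ev}}\|=O(\eta^2\sigma)$. Thus $\langle Q\rangle=O(\eta^2(S+\sigma))$, by \eqref{eq:average}.

Since $\mathcal Ls^k=k(k-1)s^{k-2}-k(k+1)s^k$, one gets
\begin{align*}
\langle\mathcal Lg\rangle&=\eta\sigma(2-6p_2)+\eta\sum_{k\le r,\ k\text{ odd}}b_k\sigma_k\Bigl(p_k-\frac{k-1}{k+1}p_{k-2}\Bigr)\\
&\ge\eta\bigl(\tfrac12\sigma+\tfrac34S-\tau-2^{-r}\bigr)\,.
\end{align*}
The inequality holds because $\sigma_kp_k\ge|p_k|-\tau$ and $b_k\le b_{k-2}/4$, and because $\sigma=0$ unless $p_2\le1/4$. As $p_1\ge\ve$, for $\eta$ small enough it follows that
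\[
\mu_1=\langle h\rangle\ge\eta(S+\sigma)/4\ge\eta p_1/32\,.
\]
For $k$ odd, $(h-h^{\mathrm{ev}})^k$ is odd, so $\|h^k\|\le C_1^k$ and $\|(h^k)^{\mathrm{ev}}\|\le C_1^k\sigma$ for an absolute constant $C_1$. Then \eqref{eq:average} gives $|\mu_k|\le 8C_1^k\mu_1/\eta$. Finally, if $p_2\ge1/8$, then $\mu_2\ge1/16$ for $\eta$ small enough. Otherwise $\sigma=1$, and $\mu_2\ge\mu_1^2\ge\eta^2/16$.
\end{proof}

\begin{chunk}
\label{ch:random}
Fix an integer $\lambda\ge2$, set $n=\lambda c$, and let $W$ have independent standard Gaussian entries. We use three facts.

First, an $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2L^2}$.

Second, a $j\times c$ standard Gaussian matrix has norm at most $\sqrt j+\sqrt c+u$, and, when $j\ge c$, smallest singular value at least $\sqrt j-\sqrt c-u$. Each bound fails with probability at most $e^{-u^2/2}$. For both facts see \cite{DS}.

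Third, suppose $c\to\infty$ and the distributions of vectors $h\in[-C,C]^n$ converge weakly to $\nu$. Then the eigenvalue distribution of $c^{-1}W^\tp\diag(h)W$ converges almost surely to a compactly supported probability measure $\rho_\nu$. For $\im z>0$, the integral $\zeta=\int(s-z)^{-1}d\rho_\nu(s)$ is the unique solution in the upper half plane of
\begin{equation}
\label{eq:MP}
z=-\frac1\zeta+\lambda\int\frac{s\,d\nu(s)}{1+s\zeta}\,.
\end{equation}
This is due to Mar\v cenko and Pastur \cite{MP}; see \cite[Theorem 1.1]{SB}. Expanding \eqref{eq:MP} at $z=\infty$ shows that $\rho_\nu$ has mean $\lambda\mu_1$ and variance $\lambda\mu_2$.
\end{chunk}

\begin{lemma}
\label{le:signature}
Given $C$, for each sufficiently large $\lambda$ there is a $\kappa>0$ with the following property. For each $\ve'>0$, with probability tending to one as $c\to\infty$, for all $h\in\RR^n$ whose distribution is $C$-admissible, with mean $\mu_1$, the matrix $W^\tp\diag(h)W$ has at least $c(\frac12+\kappa\mu_1-\ve')$ positive eigenvalues.
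\end{lemma}

\begin{proof}
We first find $\kappa$ such that each $C$-admissible $\nu$ satisfies
\begin{equation}
\label{eq:median}
\rho_\nu((0,\infty))\ge\tfrac12+\kappa\mu_1\,.
\end{equation}
Note that $0\le\mu_1\le C$ and $1/C\le\mu_2\le C^2$. If $\lambda\mu_1^2\ge2\mu_2$, the left side is at least $2/3$, by Cantelli's inequality, and that suffices. So assume $\beta=\mu_1\sqrt{\lambda/\mu_2}\le\sqrt2$.

For $\theta\in[0,1]$ set $\nu_\theta=\frac{1+\theta}2\nu+\frac{1-\theta}2\check\nu$, where $\check\nu$ is the reflection of $\nu$ in the origin, and set $\rho_\theta=\rho_{\nu_\theta}$. For $\nu_\theta$, with $z=0$ and $\zeta=v/\sqrt{\lambda\mu_2}$, equation \eqref{eq:MP} reads
\[
v^2-\theta\beta v+1=O(\lambda^{-1/2})\quad\text{on $|v|\le2$,}
\]
with a constant depending only on $C$. The left side has a root on the unit circle with imaginary part at least $1/\sqrt2$. By Rouch\'e's theorem, for $\lambda$ large the equation has exactly one root within $1/10$ of that one. Let $\zeta_\theta$ be the corresponding value of $\zeta$. Being a simple root, it is smooth in $\theta$ and extends to a holomorphic solution of \eqref{eq:MP} near $z=0$. By uniqueness, this solution is $\int(s-z)^{-1}d\rho_\theta$ when $\im z>0$. In particular, $\rho_\theta$ has no atom at $0$.

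For $\im z>0$ one has, with principal branches,
\[
\int\log(s-z)\,d\rho_\theta=\lambda\int\log(1+s\zeta)\,d\nu_\theta-\log\zeta-z\zeta-1\,.
\]
Indeed, by \eqref{eq:MP} the right side is stationary in $\zeta$, so both sides have derivative $-\zeta$ in $z$; and their difference tends to zero as $z\to i\infty$. Taking imaginary parts and letting $z\to0$ gives
\[
\pi\rho_\theta((0,\infty))=\pi+\im\Bigl(\lambda\int\log(1+s\zeta_\theta)\,d\nu_\theta-\log\zeta_\theta\Bigr)\,.
\]
By stationarity again, the derivative of this in $\theta$ is
\[
\lambda\im\sum_{k\text{ odd}}\frac{\mu_k\zeta_\theta^k}k\ge\lambda\mu_1\Bigl(\im\zeta_\theta-\sum_{k\ge3}(C|\zeta_\theta|)^k\Bigr)\ge\frac{\mu_1\sqrt\lambda}{4C}
\]
for $\lambda$ large. As $\rho_0$ is symmetric, $\rho_0((0,\infty))=1/2$, and \eqref{eq:median} follows.

Now set $\chi_j(s)=\min\{1,js_+\}$ and $\Phi_{j,h}=c^{-1}\operatorname{tr}\chi_j(c^{-1}W^\tp\diag(h)W)$. There is a $j$ such that $\mathbb E\Phi_{j,h}\ge\frac12+\kappa\mu_1-\ve'/2$ for all $c\ge j$ and all admissible $h$. For otherwise pick a counterexample for each $j$, and pass to a subsequence whose distributions converge to some $\nu$. Since $\chi_i\le\chi_j$ for $i\le j$, one gets from \ref{ch:random} that $\int\chi_i\,d\rho_\nu\le\frac12+\kappa\mu_1-\ve'/2$ for all $i$, where $\mu_1$ is the mean of $\nu$. This contradicts \eqref{eq:median}.

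Fix such a $j$. It remains to see that $\Phi_{j,h}-\mathbb E\Phi_{j,h}\to0$ in probability, uniformly for $h\in[-C,C]^n$. We argue as in \cite{GZ}. The set $\{\|W\|\le3\sqrt n\}$ has probability tending to one. On it $\Phi_{j,h}$ is $O(1)$-Lipschitz in $h$ for the sup norm. It is also $O(1/n)$-Lipschitz in $W$ for the euclidean norm, by the Hoffman--Wielandt inequality. Extend it from this set to a $[0,1]$-valued function of $W$ with the same Lipschitz constant; this changes its mean by $o(1)$, uniformly in $h$. The extension deviates from its mean by a given amount with probability at most $2e^{-\gamma n^2}$, for some $\gamma>0$. A net in $[-C,C]^n$ of given mesh needs only $e^{O(n)}$ points, so a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:narrow}]
Take $C$ from Lemma~\ref{le:weights}, then $\lambda\ge100$ and $\kappa$ from Lemma~\ref{le:signature}, and an integer $G\ge C\lambda/\kappa$. Choose $0<\omega\le1/600$ such that, for all $n$, at most $e^{n/400}$ subsets of $\{1,\dots,n\}$ have size at most $6\omega n$.

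Given $\ve$, take $r$ and $\Psi$ from Lemma~\ref{le:weights}, and set $\ve'=\kappa\ve/2C$. For $c$ large, $c\ve'>r$ and there is a matrix $W$ satisfying the conclusion of Lemma~\ref{le:signature}, as well as
\[
W^\tp W\ge0.64\,n\quad\text{and}\quad W_J^\tp W_J\le0.09\,n
\]
for each submatrix $W_J$ formed by a set $J$ of at most $6\omega n$ rows. These inequalities come from \ref{ch:random}, with $u=\sqrt n/10$.

Take $\psi=0$. If $p_1\ge1-3\omega$, then $J=\{i\mid s_i<1/2\}$ has at most $6\omega n$ elements, so $\Theta\ge\frac12W^\tp W-\frac32W_J^\tp W_J>0$. Lemma~\ref{le:vanishing} yields $\hh_q(L;R)_a=0$ for $q\ge1$ and $a\le\omega nN$, when $N\gg0$.

Next take $\psi$ as in \ref{ch:weights}. For $0\le q\le c$ set $j=(c/2-q)_+$ and $\mu=\ve+Gj/n$. Where $p_1\ge\mu$, Lemmas~\ref{le:weights} and \ref{le:signature} and \eqref{eq:rank} show that the number of positive eigenvalues of $\Theta$ is at least
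\[
c\bigl(\tfrac12+\kappa\mu/C-\ve'\bigr)-r\ge c/2+j+c\ve'-r>c-q\,.
\]
If $a<D/2-\mu nN$ and $N\ge1/\ve$, then
\[
n(N-1)-2(a-q)\ge D-c-2a>\mu nN\,.
\]
So $\hh_q(L;R)_a=0$ for all such $a$ when $N\gg0$, by Lemma~\ref{le:vanishing}.

Fix an $N$ for which all these vanishing statements hold. They are open conditions on $W$, so they hold for some rational matrix of rank $c$. In view of \ref{ch:powers}, this gives (1) and the lower bound in (2). The upper bound follows from \eqref{eq:duality}.
\end{proof}

\section{Splicing derived actions}
\label{se:splicing}

Keep the notation of \ref{ch:Koszul}. Fix an integer $t\ge2$ and set
\[
A=\QQ[x_1,\dots,x_n]/(x)^t\quad\text{and}\quad B=A[y]/(f_1-x_1,\dots,f_n-x_n)\cong P/(f)^t\,,
\]
with $\deg x_i=N$. These rings are artinian and local, and $\edim A-\edim B=c$. Recall that a bounded complex of free $A$-modules is the direct sum of a minimal complex and a contractible one, compatibly with the grading if it has one.

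\begin{chunk}
\label{ch:systems}
Let $F=\bigoplus F_u$ be a sum of finitely many free $A$-modules, not necessarily of finite rank. A \emph{system} on $F$ is a family of $A$-linear endomorphisms $\partial$, $Y_j$, $S_{jj'}$, $T_i$, of homological degrees $-1,0,1,1$, satisfying
\[
\partial^2=0,\qquad[\partial,Y_j]=0,\qquad[\partial,S_{jj'}]=[Y_j,Y_{j'}],\qquad[\partial,T_i]=f_i(Y)-x_i\,.
\]
Here brackets are graded commutators, and the monomials in $f_i(Y)$ are written in a fixed order. A system defines a map of $A$-algebras $B\to\End_{\mathsf D(A)}(F,\partial)$, with $y_j\mapsto Y_j$.

On $F_u$, these equations involve only the restrictions of the operators to $F_{u-1}$, $F_u$, and $F_{u+1}$. So two systems that agree on $F_p$ and on $F_{p+1}$ can be \emph{spliced}: using the first on $F_{\le p}$ and the second on $F_{>p}$ gives a system. In each degree, the homology of its reduction modulo $\fm_A$ is that of one of the two given systems.
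\end{chunk}

\begin{chunk}
\label{ch:standard}
Let $U$ be either $P$, or the presentation $P(-1)^m\to P$ of $\QQ$, in homological degrees $1$ and $0$. For a $P$-complex $Z$ set
\[
\widetilde Z=K(f-x;A[y])\otimes_PZ\otimes_PU\,,
\]
where the first factor is the Koszul complex on the $f_i-x_i$. This is a bounded complex of graded free $A$-modules, and $\hh_u(\QQ\otimes_A\widetilde Z)=V_u(Z\otimes_PU)$. It has a \emph{standard system}, in which $Y_j=y_j$, $S_{jj'}=0$, and $T_i$ is multiplication by the $i$th Koszul generator. This system is natural in $Z$ and does not depend on the grading.

Let $Z'$ be a subcomplex of $Z$ that is a direct summand as a graded module, and set $Z''=Z/Z'$. We say $Z'\subseteq Z$ is \emph{separated at $q$} if there is an integer $a$ such that, whenever $|u-q|\le4$,
\[
V_u(Z')\text{ lies in degrees }\le a\quad\text{and}\quad V_u(Z'')\text{ lies in degrees }>a+tN\,.
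\]
In that case, the passage from $Z\oplus Z_1$ to $Z'\oplus Z''\oplus Z_1$, for any $P$-complex $Z_1$, is a \emph{cut at $q$}. We identify the underlying modules of the two complexes.

Set $Z^\dagger=\Sigma^{-1}Z^*$, so that $(Z^\dagger)_j$ is dual to $Z_{-1-j}$. By \eqref{eq:duality}, the functor $(-)^\dagger$ takes a cut at $q$ to a cut at $c-1-q$.
\end{chunk}

\begin{lemma}
\label{le:cut}
Consider the standard systems of two $P$-complexes related by a cut at $q$, taken in either order. There is a system that agrees with the first in homological degrees $\le q-5$ and with the second in homological degrees $\ge q+5$. The homology of its reduction modulo $\fm_A$ has finite rank.
\end{lemma}

\begin{proof}
We can assume $Z_1=0$. Let $\partial,Y_j,T_i$ be the standard operators on $\widetilde Z'\oplus\widetilde Z''$. The differential of $\widetilde Z$ is $\partial+\phi$, for a map $\phi\colon\widetilde Z''\to\widetilde Z'$ whose brackets with $\partial$, $Y_j$, and $T_i$ vanish. All maps $\widetilde Z''\to\widetilde Z'$ below are homogeneous of nonnegative internal degree, and the product of any two of them is zero. Say that such a map has \emph{width} $w$ if it vanishes on $\widetilde Z''_u$ for $|u-q|>w$.

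We claim that for $i\in\{0,1,2\}$, a cycle $g$ of homological degree $-i$ and width $3-i$ is the boundary of a map of width $4-i$.

Indeed, let $\pi'$ and $\pi''$ be the projections of $\widetilde Z'$ and $\widetilde Z''$ onto their minimal summands, and write $1-\pi'=[\partial,\sigma']$ and $1-\pi''=[\partial,\sigma'']$. Suppose $|u-q|\le3$. Then $V_u(Z''\otimes U)$ lies in degrees $>a+tN$, and $V_u(Z'\otimes U)$ lies in degrees $\le a+1$. As $A$ lies in degrees $\le(t-1)N$, the module $\pi'\widetilde Z'_u$ lies in degrees $\le a+tN$, whereas $\pi''\widetilde Z''_u$ lies in degrees $>a+tN$. Hence $\pi'g\pi''=0$, and so
\[
g=(1-\pi')g+\pi'g(1-\pi'')=[\partial,\,\sigma'g+(-1)^i\pi'g\sigma'']\,.
\]
This justifies the claim.

Let $\phi_0$ be equal to $\phi$ in homological degrees $\le q$ and to zero in the others, or the other way around, according to the order chosen. The cycle $[\partial,\phi_0]$ has width $1$. So by changing $\phi_0$ by a map of width $2$ we get a cycle $\phi_1$. Set $\partial'=\partial+\phi_1$; its square is zero.

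The cycle $[\partial',Y_j]=[\phi_1,Y_j]$ has width $2$. So by changing $Y_j$ by a map of width $3$ we get an operator $Y_j'$ that commutes with $\partial'$.

Finally, $[Y_j',Y_{j'}']$ and $f_i(Y')-x_i-[\partial',T_i]$ are maps $\widetilde Z''\to\widetilde Z'$, and they are cycles of homological degree zero and width $3$. So the last two equations in \ref{ch:systems} hold after changing $S_{jj'}$ and $T_i$ by maps of width $4$.

The complex obtained is an extension of $\widetilde Z''$ by $\widetilde Z'$, which gives the last assertion.
\end{proof}

\section{Short complexes with derived actions}
\label{se:main}

Here is Theorem~\ref{th:intro}, with more general coefficients.

\begin{theorem}
\label{th:main}
There is a constant $C_0$ with the following property. Given integers $t\ge2$ and $\delta\ge0$, there are positive integers $n\le C_0(\delta+1)t$ and $e$ such that, for each noetherian local ring $\OO$ in which $e$ is a unit, there exist a finite local algebra $B$ over $A=\OO[x_1,\dots,x_n]/(x)^t$ and a derived $B$-complex $F$ satisfying:
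\begin{enumerate}[\quad\rm(1)]
\item $F$ has length at most $\edim A-\edim B-\delta$;
\item $\hh_0(F)$ is nonzero, and is annihilated by a minimal generator of $\fm_B$;
\item if $\delta=0$ and $\OO$ is a field, then $\fm_B\hh_0(F)=0$.
\end{enumerate}
\end{theorem}

The main step is to convert, by cuts, a complex in nonnegative degrees into one that has more generators in negative degrees than in nonnegative ones.

\begin{chunk}
\label{ch:pure}
Take $\omega,\lambda,G$ from Proposition~\ref{pr:narrow}, and fix $0<\ve<\omega/500$ with
\begin{equation}
\label{eq:epsilon}
\frac1{2G}\log\Bigl(1+\frac\omega{496\,\ve}\Bigr)>\frac{16}\omega\,.
\end{equation}
Let $c$ be even and sufficiently large in terms of these constants, take $f$ from that proposition, and assume $t\le\ve n$. Set
\[
I=\lceil4\ve n\rceil N,\qquad J=\lfloor\omega n/4\rfloor N,\qquad\ell=\lfloor\omega n/4G\rfloor\,.
\]
Then $GN\le I\le J/30$ and $\ell+32\le m$. Define an increasing sequence of $m+1$ integers by
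\[
a_j=\begin{cases}
-17I+(j+17)GN&\text{for }-16-\ell\le j\le-17\,,\\
jI&\text{for }-16\le j\le15\,,\\
J+j&\text{for }16\le j\le m-16-\ell\,.
\end{cases}
\]
By Eisenbud and Schreyer \cite[Theorem 0.1]{ES}, each strictly increasing sequence of $m+1$ integers is the degree sequence of a pure resolution of a nonzero graded $P$-module of finite length. So there is a minimal $P$-complex $E$, with $E_j=P(-a_j)^{\beta_j}$, whose only homology is a module $M$ of finite length, in homological degree $-16-\ell$. The top degree of $M$ is $a_{m-16-\ell}-m\le J$. By Herzog and K\"uhl \cite{HK}, the $\beta_j$ are proportional to $\prod_{i\ne j}|a_i-a_j|^{-1}$.

Let $X$ be the mapping cone of the inclusion $E_{\le-1}\subseteq E_{\le15}$. It is homotopy equivalent to $E_{\le15}/E_{\le-1}$, which lies in nonnegative homological degrees and has $\hh_0\ne0$.
\end{chunk}

\begin{lemma}
\label{le:pure}
With the notation of \ref{ch:pure}, the following statements hold.
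\begin{enumerate}[\quad\rm(1)]
\item $E_{\le15}\subseteq X$ is separated at $10$.
\item $E_{\le j-1}\subseteq E_{\le j}$ is separated at $q$, for $-16\le j\le15$ and $|q-c/2|\le1000$.
\item $\beta_{-16}\ge\beta_{-15}\ge\dots\ge\beta_{15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the fact that if $V_u(Z)_a\ne0$, then $\hh_{u-i}(K\otimes_PZ_i)_a\ne0$ for some $i$.

(1) Let $6\le u\le14$. As $V_{u+1}(E/E_{\le15})=0$, the space $V_u(E_{\le15})$ embeds in
\[
V_u(E)=\hh_{u+16+\ell}(K\otimes_PM)\,,
\]
which lies in degrees $\le J+(\ell+30)N$. The quotient $X/E_{\le15}=\Sigma E_{\le-1}$ lies in homological degrees $\le0$. So, by Proposition~\ref{pr:narrow}(1), $V_u(\Sigma E_{\le-1})$ lies in degrees $>\omega nN-17I-\ell GN$. Each of $J$, $\ell N$, $\ell GN$, and $17I+(30+t)N$ is at most $\omega nN/4$, so the two bounds differ by at least $tN$.

(2) Let $|u-q|\le4$. Implied constants depend only on $G$. By Proposition~\ref{pr:narrow}(2), the space $V_u(E_{\le j}/E_{\le j-1})$ lies in degrees at least
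\[
a_j+D/2-\ve nN-O(N)\,.
\]
For $i<j$ one has $a_i\le a_j-I-(j-1-i)GN$ and $(u-i-c/2)_+\le j-1-i+O(1)$. So, by the same result, $V_u(E_{\le j-1})$ lies in degrees at most
\[
a_j-I+D/2+\ve nN+O(N)\,.
\]
The two bounds differ by at least $2\ve nN-O(N)$, which exceeds $tN$ for $c$ large.

(3) For $-16\le j<15$ one has
\[
\frac{\beta_j}{\beta_{j+1}}=\prod_{i<j}\Bigl(1+\frac I{a_j-a_i}\Bigr)\prod_{i>j+1}\Bigl(1-\frac I{a_i-a_j}\Bigr)\,.
\]
The factors with $i\le-17$ show that the logarithm of the first product is at least
\[
\frac12\sum_{v=0}^{\ell-1}\frac I{31I+vGN}\ge\frac I{2GN}\log\Bigl(1+\frac{\ell GN}{31I}\Bigr)\,.
\]
In the second product, the factors with $i\le15$ multiply to $1/(15-j)\ge1/31$. There are at most $n$ others, and each is at least $1-2I/J\ge e^{-4I/J}$. Thus
\[
\log\frac{\beta_j}{\beta_{j+1}}\ge\frac IN\Bigl(\frac1{2G}\log\Bigl(1+\frac{\ell GN}{31I}\Bigr)-\frac{4nN}J\Bigr)-\log31\,.
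\]
The right side does not depend on $N$, and by \eqref{eq:epsilon} it tends to infinity with $c$.
\end{proof}

\begin{proposition}
\label{pr:blocks}
With $f$ and $t$ as in \ref{ch:pure}, and $A\to B$ as in Section~\ref{se:splicing}, there exist:
\begin{enumerate}[\quad\rm(1)]
\item a derived $B$-complex $F'$ of length at most $c-1$, with $\hh_0(F')\ne0$;
\item a derived $B$-complex $F''$ of length at most $c$, with $\hh_0(F'')\ne0=\fm_B\hh_0(F'')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{le:pure}(1), a cut at $q_0=10$ takes $X$ to $E_{\le15}\oplus\Sigma E_{\le-1}$. By Lemma~\ref{le:pure}(2), we can then detach from these two summands the terms $E_j$ with $j\ge-16$, one at a time, starting from the top. This takes $48$ cuts, which we make at $q_i=c/2-20(49-i)$ for $1\le i\le48$. The result is
\[
X'=E_{\le-17}\oplus\Sigma E_{\le-17}\oplus\bigoplus_{j=-16}^{15}\Sigma^jE_j\oplus\bigoplus_{j=-16}^{-1}\Sigma^{j+1}E_j\,.
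\]
The last two sums form a complex with zero differential. Let $\gamma_j$ be its rank in homological degree $j$. Lemma~\ref{le:pure}(3) gives
\[
\gamma_0=\beta_0+\beta_{-1}\le\beta_{-1}+\beta_{-2}=\gamma_{-1}\quad\text{and}\quad\gamma_j=\beta_j\le\beta_{-1-j}\le\gamma_{-1-j}
\]
for $1\le j\le15$. Hence, forgetting internal degrees, $X'\cong X^0\oplus X^-$, where $X^0$ has zero differential, $X^0\cong(X^0)^\dagger$, and $X^-$ is a $P$-complex in homological degrees $\le-1$. Set $X^+=(X^-)^\dagger$; it lies in homological degrees $\ge0$. We obtain a chain
\[
X\oplus X^+\ \rightsquigarrow\ X'\oplus X^+\ \cong\ (X')^\dagger\oplus X^-\ \rightsquigarrow\ X^\dagger\oplus X^-\,.
\]
The first arrow consists of the cuts at $q_0,\dots,q_{48}$. The isomorphism is one of ungraded complexes, both sides being $X^0\oplus X^-\oplus X^+$. The second arrow undoes the dual cuts, which are at $c-1-q_{48},\dots,c-1-q_0$; see \ref{ch:standard}. These $98$ integers increase, in steps of at least $20$.

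Identify the underlying modules along the chain and apply Lemma~\ref{le:cut} to each step. The systems obtained for consecutive steps, at $q<q'$, agree in homological degrees $q+5,\dots,q'-5$, so they can all be spliced. This gives a bounded complex $F$ of free $A$-modules, with a system, such that $\hh(\QQ\otimes_AF)$ has finite rank. The system is the standard one of $X\oplus X^+$ in homological degrees $\le5$, and that of $X^\dagger\oplus X^-$ in homological degrees $\ge c-6$.

Up to homotopy $X\oplus X^+$ lies in degrees $\ge0$. Hence $\hh_u(\QQ\otimes_AF)=0$ for $u<0$, and there is an isomorphism of $B$-modules
\[
\hh_0(F)\cong B\otimes_P\hh_0(X\oplus X^+)\otimes_P\hh_0(U)\ne0\,.
\]
Up to homotopy $X^\dagger\oplus X^-$ lies in degrees $\le-1$, and $\hh_q(K)=0$ for $q>c$. Hence $\hh_u(\QQ\otimes_AF)=0$ for $u\ge c$ when $U=P$, and for $u\ge c+1$ for the other choice of $U$. In the latter case $\hh_0(U)=\QQ$. The minimal summands of $F$, for the two choices of $U$, are the desired complexes.
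\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
First let $\OO=\QQ$. Take the least $c$ allowed in \ref{ch:pure} with $t\le\ve\lambda c$; then $\lambda c\le C_0t$ for an absolute constant $C_0$. Write $A_1\to B_1$ for the map in Proposition~\ref{pr:blocks}. The complex $F''\otimes_\QQ(F')^{\otimes\delta}$ over $A_1^{\otimes(\delta+1)}$ has a derived action of $B_1^{\otimes(\delta+1)}$. Set $n=(\delta+1)\lambda c$, and let $F$ be the base change of this complex along the surjection
\[
A_1^{\otimes(\delta+1)}\longrightarrow A=\QQ[x_1,\dots,x_n]/(x)^t\,.
\]
It has a derived action of $B=\QQ[y]/(f)^t$, where $y$ and $f$ now run over all the $\delta+1$ factors. It is minimal, $F_0\ne0$, and its length is at most
\[
c+\delta(c-1)=\edim A-\edim B-\delta\,.
\]
The variables $y_j$ of the first factor annihilate $\hh_0(F)$. This settles the case $\OO=\QQ$.

For the general case, choose a system on $F$ that represents the action. Choose also identities expressing a power of each $y_j$ as an element of $(f)$, and, for the $y_j$ of the first factor, factorizations of $Y_j\colon F_0\to F_0$ through $\partial$. These data involve finitely many rational numbers; let $e$ be a common denominator. When $e$ is a unit in $\OO$, the same data define a derived complex for the finite local algebra $\OO[y]/(f)^t$ over $\OO[x]/(x)^t$. Both embedding dimensions increase by $\edim\OO$, and the $y_j$ are minimal generators of the maximal ideal. The differential has entries in $(x)$, so $\hh_0$ is nonzero, and it is annihilated by the variables of the first factor. When $\delta=0$ these are all the variables.
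\end{proof}

\begin{chunk}
\label{ch:Gorenstein}
One can also arrange that the base ring is artinian Gorenstein. Let $\OO$ be a field, let $A^\vee=\Hom_\OO(A,\OO)$, and extend scalars from $A$ to the trivial extension $A\ltimes A^\vee$. This replaces $B$ by $B\ltimes(B\otimes_AA^\vee)$. Both embedding dimensions increase by the number of generators of $A^\vee$, so (1) and (2) of Theorem~\ref{th:main} persist.
\end{chunk}

\end{document}
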